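\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
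\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ha}{\widehat{\alpha}}

\begin{document}
\title[Non-archimedean Schwarz lemmas and Bombieri's theorem]
{Schwarz lemmas and Bombieri's theorem\\over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Schwarz lemma in several variables for arbitrary finite sets over
non-archimedean fields of any characteristic. It is uniform in the order of
vanishing, and its exponent, the Waldschmidt constant, is optimal. We deduce a
version of Bombieri's theorem on algebraic values of meromorphic maps at every
non-archimedean place of a global field, and in particular over function fields
of positive characteristic. The resulting bound on the degree of the exceptional
hypersurface is attained in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

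Let $S$ be a non-empty finite subset of $k^n$, where $k$ is an algebraically
closed field. Write $\alpha(tS)$ for the least degree of a non-zero polynomial
with multiplicity at least $t$ at each point of $S$. The \textsl{Waldschmidt
constant} of $S$ is
\[
  \ha(S) \coloneqq \inf_{t \ge 1} \frac{\alpha(tS)}{t}.
\]
Although it is now mostly studied in connection with symbolic powers
\cite{HH13}, this constant comes from transcendence theory. When $k = \CC$,
Waldschmidt showed that an entire function $f$ with multiplicity at least $t$
along $S$ satisfies
\[
  |f|_r \le \Bigl(\frac{C_n r}{R}\Bigr)^{t(\ha(S)-\varepsilon)} |f|_R
  \qquad\text{for } R \ge r \ge r_0(S,\varepsilon),
\]
where $|f|_r$ is the maximum of $|f|$ on the ball of radius $r$; see
\cite{Wal77}, \cite[Ch.\ 7]{Wal79}, and \cite{Mor80}. The difficulty is to make
$r_0$ independent of $t$, which is what the applications require. The proof
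rests on the $L^2$ estimates of H\"ormander, Bombieri, and Skoda
\cite{Bom70,Sko77}.

From now on, $k$ is complete with respect to a non-trivial non-archimedean
absolute value, and $|f|_r$ is the Gauss norm of radius $r$. Our first theorem
is the Schwarz lemma in this setting.

\begin{thmA}
Let $S \subset k^n$ be a non-empty finite set, and let $\varepsilon > 0$. There
exists $r_0$ such that
\[
  |f|_r \le \Bigl(\frac{r}{R}\Bigr)^{t(\ha(S)-\varepsilon)} |f|_R
\]
for all $R \ge r \ge r_0$, all $t \ge 1$, and all analytic functions $f$ on the
polydisc of radius $R$ that have multiplicity at least $t$ along $S$.
\end{thmA}

Polynomials of degree $\alpha(tS)$ show that $\ha(S)$ cannot be replaced by a
larger number. Earlier non-archimedean Schwarz and interpolation lemmas, due to
Serre \cite{Ser66}, Robba \cite{Rob78}, and Roy \cite{Roy02}, are adapted to
Cartesian products, their perturbations, and well-distributed sets. We know of
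no previous estimate for arbitrary sets that has the optimal exponent and is
uniform in $t$.

The complex Schwarz lemma was designed for Bombieri's theorem \cite{Bom70}. This
says that the points at which a transcendental meromorphic map of finite order,
satisfying algebraic differential equations, takes values in a number field lie
on an algebraic hypersurface of bounded degree. Over function fields of positive
characteristic, Yu proved criteria of Schneider--Lang type for $\FF_q$-linear
functions \cite{Yu86,Yu89}. To our knowledge, Bombieri's theorem, which assumes
neither linearity of the map nor any structure on the set of points, has had no
counterpart there. Theorem A provides one.

Let $K$ be a global field, and let $k$ be the completed algebraic closure of $K$
at a non-archimedean place. Given a meromorphic map $f$ on $k^n$, we attach to
each point $a$ an \textsl{index} $\gamma(a) \in [0,\infty]$. Roughly speaking,
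$\gamma(a) \le \gamma$ means that the Taylor coefficients of $f$ at $a$ lie in a
finite extension of $K$, and that those of order at most $t$ have height at most
$\gamma\, t\log t$; see Definition \ref{def:index}.

\begin{thmB}
Let $f_1,\ldots,f_N$ be meromorphic functions on $k^n$ of orders at most
$\rho_1,\ldots,\rho_N$ that are algebraically independent over $K$, where
$N > n$. Set $\sigma = (\rho_1+\cdots+\rho_N)/(N-n)$. Then $\gamma(a) > 0$ for
all $a \in k^n$, and for every real $c > 0$ there is a non-zero polynomial $Q$
such that
\[
  \deg Q \le \max\{0,\ c\sigma-n+1\}
  \qquad\text{and}\qquad
  \mult_a Q > \frac{c}{\gamma(a)} - n \quad\text{for all } a \in k^n.
\]
In particular, the points of index at most $\gamma$, if there are any, lie on a
hypersurface of degree at most $n\gamma\sigma-n+1$.
\end{thmB}

The last bound is attained for every $n$ (Example \ref{ex:sharp}). Corollary
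\ref{cor:ode} puts the theorem in Bombieri's form, with differential equations
in place of the index. In positive characteristic these equations need a growth
condition, without which the conclusion is false (Example \ref{ex:growth}).

Both theorems follow from a comparison between different orders of vanishing
that holds on every polydisc and has no error term. Let $\Phi(tS;r,R)$ be the
infimum of $\log(|f|_R/|f|_r)$ over all non-zero analytic functions $f$ on the
polydisc of radius $R$ with multiplicity at least $t$ along $S$.

\begin{thmC}
If $S$ lies in the polydisc of radius $R$ and $0 < r \le R$, then for all
$m,t \ge 1$,
\[
  \frac{\Phi(mS;r,R)}{m+n-1} \le \frac{\Phi(tS;r,R)}{t}.
\]
\end{thmC}

Thus any Schwarz lemma for one multiplicity gives a Schwarz lemma for all
multiplicities with the same radii. In characteristic $p$, the proof is
self-contained. We raise $f$ to a large power and split it into its components
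under the Frobenius map. The components keep a proportional share of the
multiplicities, as in the work of Musta\c{t}\u{a}--Schwede \cite{MS14} and
Murayama \cite{Mur18} on separation of jets. The splitting is also orthogonal
for all Gauss norms at once, and this fact takes the place of the $L^2$
estimates. In characteristic zero, we instead apply the containment theorem for
symbolic powers to a regular subring of the valuation ring of $k$, where a
containment of ideals yields a bound on norms. Harbourne and Huneke \cite{HH13}
used the same containment over a field to bound degrees of polynomials.

The Frobenius argument also gives an existence theorem for entire functions
(Corollary \ref{cor:skoda}), which our argument in characteristic zero does not
reach.

\begin{question*}
Let $f$ be a non-zero entire function on $\CC_p^n$, and let $c > 0$. Is there a
non-zero entire function $g$ with $\log|g|_r \le (c+o(1))\log|f|_r+O(1)$ as
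$r \to \infty$ and $\mult_a g > c\mult_a f-n$ for all $a$?
\end{question*}

\subsection*{Outline}
Section \ref{s:defs} introduces $\Phi$ and the index, and treats the case of a
fixed multiplicity. Theorems A and C are proved in \S\ref{s:schwarz}, where the
points of $S$ are allowed to carry weights. In \S\ref{s:bombieri}, we compare
Theorem B with the complex theorem, show that it is sharp, and prove it.

\subsection*{Notation}
We put $z = (z_1,\ldots,z_n)$ and $\|a\| = \max_i|a_i|$. For real $R > 0$, the
ring $\cA_R$ consists of the series $f = \sum_\mu c_\mu z^\mu$ over $k$ with
$|c_\mu|R^{|\mu|} \to 0$. For $0 < r \le R$, we set
$|f|_r = \max_\mu |c_\mu|r^{|\mu|}$. This norm is multiplicative, and it is
unchanged by the substitution $z \mapsto z+a$ if $\|a\| \le r$. The Hasse
derivatives $\partial^{(\mu)}$ are defined by
$f(z+y) = \sum_\mu \partial^{(\mu)}f(z)\,y^\mu$, and $\mult_a f$ is the least
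$|\mu|$ with $\partial^{(\mu)}f(a) \ne 0$.

A series is \textsl{entire} if it lies in every $\cA_R$. A \textsl{meromorphic
function of order at most $\rho$}, where $\rho \ge 0$, is a quotient $g/h$ of
entire series such that $\log^+|g|_r$ and $\log^+|h|_r$ are
$O(r^{\rho+\varepsilon})$ as $r \to \infty$ for every $\varepsilon > 0$. It is
\textsl{regular} at $a$ if $h$ divides $g$ in $k[[z-a]]$.

\section{Definitions and preliminaries}\label{s:defs}

\subsection{Growth forced by a cycle}
A \textsl{cycle} is a non-zero function $Z\colon k^n \to \ZZ_{\ge0}$ with finite
support. We say that $f$ \textsl{vanishes on $Z$} if $\mult_a f \ge Z(a)$ for
all $a \in \Supp Z$. A finite set is identified with its indicator function.

\begin{definition}
Let $Z$ be a cycle. We denote by $\alpha(Z)$ the least degree of a non-zero
polynomial vanishing on $Z$, and we set $\ha(Z) = \inf_{t\ge1}\alpha(tZ)/t$. If
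$\Supp Z$ lies in the polydisc of radius $R$ and $0 < r \le R$, we set
\[
  \Phi(Z;r,R) \coloneqq \inf\biggl\{\log\frac{|f|_R}{|f|_r} \biggm|
  0 \ne f \in \cA_R \text{ vanishes on } Z\biggr\}.
\]
\end{definition}

Note that $\Phi(Z;r,R)$ is non-negative and non-decreasing in $R$.

\begin{lemma}\label{lem:dense}
The infimum defining $\Phi(Z;r,R)$ may be taken over polynomials.
\end{lemma}
\begin{proof}
Let $J$ send $f \in \cA_R$ to the list of its Taylor coefficients of order less
than $Z(a)$ at the points $a \in \Supp Z$. This is a continuous linear map to a
finite-dimensional space. By the Chinese remainder theorem, it has a linear
section $J'$ with values in $k[z]$. Suppose $Jf = 0$, and let $f_l$ be the
truncation of $f$ in degree $l$. Then the polynomials $f_l-J'Jf_l$ vanish on
$Z$, and they converge to $f$ for $|\cdot|_R$, hence also for $|\cdot|_r$.
\end{proof}

For a single cycle and large radii, $\Phi$ can be computed by linear algebra.

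\begin{lemma}\label{lem:fixed}
For every cycle $Z$, there is $r(Z) \ge 1$ such that $\Supp Z$ lies in the
polydisc of radius $r(Z)$ and
\[
  \Phi(Z;r,R) = \alpha(Z)\log(R/r) \qquad\text{for all } R \ge r \ge r(Z).
\]
\end{lemma}
\begin{proof}
Put $\alpha = \alpha(Z)$. A polynomial of degree $\alpha$ vanishing on $Z$ gives
the inequality $\le$.

For the converse, choose $s \ge 1$ with $\|a\| \le s$ on $\Supp Z$. With $J$ as
above, we have $\|Jf\| \le |f|_s$. Since $J$ is injective on the
finite-dimensional space of polynomials $P$ of degree less than $\alpha$, there
is $C \ge 1$ with $|P|_s \le C\|JP\|$ for all such $P$. Set $r(Z) = Cs$.

Let $f \in \cA_R$ vanish on $Z$. Write $f = P+G$, where $P$ collects the terms
of degree less than $\alpha$. Then $JP = -JG$, so $|P|_s \le C|G|_s$. For
$r \ge Cs$, it follows that
\[
  |P|_r \le (r/s)^{\alpha-1}|P|_s \le (r/s)^{\alpha}|G|_s \le |G|_r.
\]
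Therefore $|f|_r = |G|_r \le (r/R)^\alpha|G|_R \le (r/R)^\alpha|f|_R$.
\end{proof}

This proof gives no bound on $r(tZ)$ as $t \to \infty$. Theorem C will allow us
to use the lemma for only one multiple of $Z$.

\subsection{Heights of Taylor coefficients}\label{s:heights}
Here and in \S\ref{s:bombieri}, $K$ is a global field and $k$ is its completed
algebraic closure at a non-archimedean place. Let $E \subset k$ be a finite
extension of $K$. We raise the usual normalized absolute values of $E$ to a
common positive power, chosen so that the one induced by $E \subset k$ is the
absolute value of $k$. Denote the results by $|\cdot|_w$, and put
\[
  \hgt_E(\xi) = \sum_w \log^+|\xi|_w.
\]
We use three standard facts.
\begin{enumerate}[label=$(\alph*)$]
\item\label{f:liouville} If $\xi \in E^\times$, then
  $\log|\xi| \ge -\hgt_E(\xi)$, by the product formula.
\item\label{f:northcott} At most $e^{C(H+1)}$ elements of $E$ have height at
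  most $H$, where $C$ depends only on $E$.
\item\label{f:extension} There is $\delta_E \in [1,[E:K]]$ such that
  $\sum_{w\mid v}\log|\xi|_w = \delta_E\log|\xi|_v$ for all $\xi \in K^\times$
  and all places $v$ of $K$. It is the quotient of $[E:K]$ by the local degree
  at the place induced by $k$.
\end{enumerate}

The next definition is a variant of the sizes of formal series and formal germs
used by Andr\'e \cite{And89} and Gasbarri \cite{Gas10}.

\begin{definition}\label{def:index}
Let $f = (f_1,\ldots,f_N)$ be a tuple of meromorphic functions, and let
$a \in k^n$. Suppose that the $f_i$ are regular at $a$, and that their Taylor
coefficients at $a$ generate a finite extension $E$ of $K$. For each place $w$
of $E$, set
\[
  \lambda_w(t) = \max_{1 \le i \le N}\ \max_{1 \le |\mu| \le t}
  \frac{\log^+|\partial^{(\mu)}f_i(a)|_w}{|\mu|}.
\]
The \textsl{index} of $f$ at $a$ is
\[
  \gamma(a) \coloneqq \limsup_{t\to\infty}\frac{1}{\log t}\sum_w\lambda_w(t).
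\]
At all other points, we set $\gamma(a) = \infty$.
\end{definition}

Our auxiliary polynomials will have coefficients in the following sets. If $K$
is a number field, let $\cB_T$ be the set of integers in $[0,2^T]$. If $K$ has
characteristic $p$, fix $\theta \in K$ transcendental over $\FF_p$, and let
$\cB_T$ be the set of elements of $\FF_p[\theta]$ of degree at most $T$. In both
cases, $\#\cB_T \ge 2^T$ and $\cB_T \subseteq \cB_T-\cB_T$.

\begin{lemma}\label{lem:height}
Let $f$, $a$, and $E$ be as in Definition \ref{def:index}. There is a constant
$C$ with the following property. Let $s \ge T \ge 1$, and let $P$ be a
polynomial in $N$ variables with partial degrees at most $T$ and coefficients in
$\cB_T-\cB_T$. Then every Taylor coefficient $\xi$ of $P(f)$ at $a$ of order at
most $s$ satisfies
\[
  \hgt_E(\xi) \le s\sum_w\lambda_w(s)+Cs.
\]
\end{lemma}
\begin{proof}
By the Leibniz rule, $\xi$ is a sum of at most $(T+1)^N2^{s+nNT} = e^{O(s)}$
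terms. Each term is the product of a coefficient of $P$, at most $NT$ of the
values $f_i(a)$, and Taylor coefficients of the $f_i$ of positive orders that
add up to at most $s$. Hence
\[
  \log^+|\xi|_w \le s\lambda_w(s)+c_ws,
\]
with $c_w$ independent of $s$, $T$, and $P$. We can take $c_w = 0$ at every
non-archimedean place at which the $f_i(a)$, and $\theta$ in characteristic $p$,
are integral. This covers all but finitely many $w$, so we may sum over $w$.
\end{proof}

\section{Frobenius components and the Schwarz lemma}\label{s:schwarz}

We prove Theorems A and C in the following form, with cycles in place of sets.

\begin{thmA}
Let $Z$ be a cycle, and let $\varepsilon > 0$. There exists $r_0 \ge 1$ such
that $\Supp Z$ lies in the polydisc of radius $r_0$ and
\[
  \Phi(tZ;r,R) \ge t\bigl(\ha(Z)-\varepsilon\bigr)\log(R/r)
  \qquad\text{for all } t \ge 1 \text{ and } R \ge r \ge r_0.
\]
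\end{thmA}

\begin{thmC}
Let $Z$ be a cycle supported in the polydisc of radius $R$, and let
$0 < r \le R$. Then for all $m,t \ge 1$,
\[
  \frac{\Phi(mZ;r,R)}{m+n-1} \le \frac{\Phi(tZ;r,R)}{t}.
\]
\end{thmC}

\begin{proof}[Proof of Theorem A, assuming Theorem C]
Since $\alpha(mZ) \ge m\,\ha(Z)$, we can choose $m$ so that
$\alpha(mZ)/(m+n-1) \ge \ha(Z)-\varepsilon$. Let $r_0 = r(mZ)$. For
$R \ge r \ge r_0$, Theorem C and Lemma \ref{lem:fixed} give
\[
  \Phi(tZ;r,R) \ge \frac{t}{m+n-1}\,\Phi(mZ;r,R)
  = \frac{t\,\alpha(mZ)}{m+n-1}\log(R/r). \qedhere
\]
\end{proof}

\subsection{Positive characteristic}
Suppose that $k$ has characteristic $p$, and let $q$ be a power of $p$. Since
$k$ is perfect, every series $F = \sum_\mu c_\mu z^\mu$ has a unique expression
\begin{equation}\label{eq:components}
  F = \sum_{\nu \in \{0,\ldots,q-1\}^n} z^\nu F_\nu^{\,q},
  \qquad\text{namely with}\qquad
  F_\nu = \sum_\mu c_{\nu+q\mu}^{1/q}\,z^\mu.
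\end{equation}
The maps $F \mapsto F_\nu$ are the Cartier operators. Part \ref{i:mult} below is
an analytic form of the inclusion
$\fm^{\ell q+n(q-1)+1} \subseteq (\fm^{\ell+1})^{[q]}$, which is combined with
the Cartier operator in \cite[\S\S2--3]{Mur18}.

\begin{proposition}\label{prop:components}
Let $F \in \cA_R$ be non-zero. Then each $F_\nu$ lies in $\cA_R$, and:
\begin{enumerate}[label=$(\roman*)$]
\item\label{i:norm} $|F|_r = \max_\nu r^{|\nu|}|F_\nu|_r^q$ whenever
  $0 < r \le R$;
\item\label{i:mult} $\mult_a F_\nu > q^{-1}\mult_a F-n$ for all $\nu$ whenever
  $\|a\| \le R$.
\end{enumerate}
\end{proposition}
\begin{proof}
The summands in \eqref{eq:components} involve disjoint sets of monomials. This
gives the first assertion and \ref{i:norm}.

For \ref{i:mult}, apply the same decomposition in the coordinates $z-a$:
\[
  F = \sum_{\kappa \in \{0,\ldots,q-1\}^n}(z-a)^\kappa G_\kappa^{\,q},
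  \qquad G_\kappa \in \cA_R.
\]
Again no cancellation occurs between summands, so
$|\kappa|+q\mult_aG_\kappa \ge \mult_aF$. As $|\kappa| < nq$, we get
$\mult_aG_\kappa > q^{-1}\mult_aF-n$. Now expand
$(z-a)^\kappa = \sum_\nu b_{\kappa\nu}^{\,q}z^\nu$, where $b_{\kappa\nu} \in k$
and $\nu \in \{0,\ldots,q-1\}^n$. By the uniqueness in \eqref{eq:components}, we
have $F_\nu = \sum_\kappa b_{\kappa\nu}G_\kappa$, and \ref{i:mult} follows.
\end{proof}

\begin{proof}[Proof of Theorem C in characteristic $p$]
Let $f \in \cA_R$ be non-zero and vanish on $tZ$. Put
\[
  j = \biggl\lceil\frac{(m+n-1)q}{t}\biggr\rceil \qquad\text{and}\qquad F = f^j.
\]
For $a \in \Supp Z$, Proposition \ref{prop:components}\ref{i:mult} gives
\[
  \mult_aF_\nu > (m+n-1)Z(a)-n \ge mZ(a)-1.
\]
Thus every $F_\nu$ vanishes on $mZ$. By Proposition
\ref{prop:components}\ref{i:norm}, we can choose $\nu$ with
$|F|_r = r^{|\nu|}|F_\nu|_r^q$. Then $F_\nu \ne 0$ and
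$|F|_R \ge R^{|\nu|}|F_\nu|_R^q \ge r^{|\nu|}|F_\nu|_R^q$. Hence
\[
  j\log\frac{|f|_R}{|f|_r} = \log\frac{|F|_R}{|F|_r}
  \ge q\log\frac{|F_\nu|_R}{|F_\nu|_r} \ge q\,\Phi(mZ;r,R).
\]
Since $j/q \to (m+n-1)/t$ as $q \to \infty$, the theorem follows on taking the
infimum over $f$.
\end{proof}

We also obtain an analogue of the Bombieri--Skoda existence theorem, which
controls all radii and all points simultaneously. It is not needed for Theorem
B.

\begin{corollary}\label{cor:skoda}
Suppose that $k$ has characteristic $p$. Let $f$ be entire with $f(0) = 1$, and
let $c \in \ZZ[1/p]$ be positive. There is an entire function $g$ with
$g(0) = 1$ such that $|g|_r \le |f|_r^c$ for all $r > 0$ and
$\mult_ag > c\mult_af-n$ for all $a \in k^n$.
\end{corollary}
\begin{proof}
Write $c = j/q$, let $F = f^j$, and apply Proposition \ref{prop:components} to
$g = F_0$.
\end{proof}

\subsection{Characteristic zero}
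We use the following theorem. For an ideal $I$ without embedded primes,
$I^{(t)}$ is the intersection of the contractions of the localizations of $I^t$
at the associated primes of $I$.

\begin{theorem}[\cite{ELS01,HH02,MaS18,Mur22}]\label{thm:containment}
Let $I$ be an ideal in a regular Noetherian ring, all of whose associated primes
have height $n$. Then $I^{(t(m+n-1))} \subseteq (I^{(m)})^t$ for all
$m,t \ge 1$.
\end{theorem}

For rings containing a field, this is due to Ein--Lazarsfeld--Smith and
Hochster--Huneke. In mixed characteristic, Ma and Schwede proved it for radical
ideals in excellent rings when $m = 1$, and Murayama proved the general case.

\begin{proof}[Proof of Theorem C in characteristic zero]
By Lemma \ref{lem:dense}, it is enough to show that
\begin{equation}\label{eq:goal}
  t\,\Phi(mZ;r,R) \le (m+n-1)\log\frac{|f|_R}{|f|_r}
\end{equation}
for every non-zero polynomial $f$ vanishing on $tZ$. The left side is
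non-decreasing in $R$, the right side is continuous in $R$, and $|k^\times|$ is
dense in the positive reals. We may therefore assume $R \in |k^\times|$. After
rescaling $z$ and $f$, we may assume $R = 1$ and $|f|_1 = 1$. The coefficients
of $f$ and the coordinates of the points of $\Supp Z$ now generate a finitely
generated subring $A_0$ of the valuation ring $\cO$ of $k$.

We claim that there is a regular local ring $A$ with
$A_0 \subseteq A \subseteq \cO$. By de Jong's theorem \cite[Thm.\ 8.2]{dJ96},
there is a proper, surjective, generically finite morphism $Y \to \Spec A_0$
with $Y$ integral and regular. As $k$ is algebraically closed, the inclusion
$A_0 \subset k$ extends to an embedding of the function field of $Y$ in $k$. By
the valuative criterion of properness, the resulting map $\Spec k \to Y$ extends
to $\Spec\cO \to Y$. We take for $A$ the local ring of $Y$ at the image of the
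closed point.

In the regular ring $A[z]$, consider the distinct primes
$\fp_a = (z_1-a_1,\ldots,z_n-a_n)$ for $a \in \Supp Z$. They have height $n$.
The power $\fp_a^l$ is $\fp_a$-primary, and consists of the polynomials with
multiplicity at least $l$ at $a$. If $I = \bigcap_a\fp_a^{Z(a)}$, then $I^{(l)}$
is therefore the ideal of polynomials in $A[z]$ that vanish on $lZ$. Theorem
\ref{thm:containment} gives
\[
  f^{m+n-1} \in I^{(t(m+n-1))} \subseteq (I^{(m)})^t.
\]
So $f^{m+n-1}$ is a sum of products of $t$ elements of $I^{(m)}$. Every
$g \in I^{(m)}$ vanishes on $mZ$ and has coefficients in $\cO$, whence
$|g|_r \le e^{-\Phi(mZ;r,1)}$. The ultrametric inequality now yields
$|f|_r^{m+n-1} \le e^{-t\,\Phi(mZ;r,1)}$, which is \eqref{eq:goal}.
\end{proof}

\subsection{A refinement for polynomials}
The next lemma accounts for the term $-n+1$ in Theorem B. For equal
multiplicities, it amounts to the inequalities conjectured by Chudnovsky
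\cite{Chu81} and Demailly \cite{Dem82}. We understand that a proof of those
conjectures by Frobenius methods was announced in 2026 by H\`a and Sivakumar,
and we claim no novelty for the lemma.

\begin{lemma}\label{lem:poly}
Let $P$ be a non-zero polynomial in $n$ variables over an algebraically closed
field, let $S$ be a finite set of points, and let $c > 0$. There is a non-zero
polynomial $Q$ with
\[
  \deg Q \le \max\{0,\ c\deg P-n+1\}
  \qquad\text{and}\qquad
  \mult_aQ > c\mult_aP-n \quad\text{for all } a \in S.
\]
\end{lemma}
\begin{proof}
Suppose first that the characteristic is $p$. Increasing $c$ slightly without
changing $\lfloor c\deg P\rfloor$, we may assume that $c = j/q$ with $q$ a power
of $p$. Call a pair $(Q,x)$ \textsl{admissible} if $Q \ne 0$, $0 \le x < n$, and
\[
  \deg Q \le c\deg P-x, \qquad
  \mult_aQ \ge c\mult_aP-x \quad\text{for all } a \in S.
\]
It suffices to find an admissible pair in which $Q$ is constant or $x \ge n-1$.

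Decompose $F = P^j$ as in \eqref{eq:components}, and choose $\nu$ with
$F_\nu \ne 0$ and $|\nu|$ maximal. The operator $\partial^{(\nu)}$ is linear
over $q$th powers, so $\partial^{(\nu)}F = F_\nu^{\,q}$. It lowers degrees by at
least $|\nu|$ and multiplicities by at most $|\nu|$. Hence $(F_\nu,|\nu|/q)$ is
admissible. Next, let $(Q,x)$ be admissible with $Q$ non-constant and
$x < n-1$. Write $Q = H^{p^e}$, where $\partial H/\partial z_i \ne 0$ for some
$i$. Then $(H^{p^e-1}\,\partial H/\partial z_i,\ x+1)$ is admissible. Repeating
this step gives the required pair.

Now suppose that the characteristic is zero. The conditions on $Q$ form a
homogeneous linear system in its coefficients. If there were no non-zero
solution, some minor $\Delta$ whose size is the number of unknowns would be
non-zero. Consider the ring generated by $\Delta^{-1}$, the coordinates of the
points of $S$, and the non-zero coefficients of $P$ together with their
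inverses. Its quotient by a maximal ideal is a finite field. Reduction preserves
$\deg P$, does not decrease the multiplicities of $P$, and keeps $\Delta$
non-zero. This contradicts the case already proved.
\end{proof}

\section{Algebraic values of meromorphic maps}\label{s:bombieri}

Let $K \subset k$ be as in \S\ref{s:heights}. Unless stated otherwise,
$f = (f_1,\ldots,f_N)$ and $\sigma$ are as in Theorem B.

\subsection{Comparison with the complex theorem}
Bombieri's result is the following.

\begin{theorem}[\cite{Bom70}]
Let $K \subset \CC$ be a number field, and let $f_1,\ldots,f_N$ be meromorphic
functions on $\CC^n$ of order at most $\rho$. Suppose that $K[f]$ has
transcendence degree at least $n+1$ and is stable under the partial derivatives.
Then the points $a$ at which $f$ is regular and $f(a) \in K^N$ lie on a
hypersurface of degree at most $n(n+1)\rho[K:\QQ]+2n$.
\end{theorem}

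The degree bound was later improved in \cite{Sko77,Wal77,Dem82}. In
characteristic $p$, the first partial derivatives do not see $p$th powers, and
their role is played by the Hasse derivatives $\partial_j^{(p^e)}$ of order
$p^e$ in $z_j$. Below, $|P|_v$ is the largest $v$-adic absolute value of a
coefficient of $P$.

\begin{corollary}\label{cor:ode}
Suppose that $K$ has characteristic $p$, and that for all $i,j,e$ we have
\[
  \partial_j^{(p^e)}f_i = P_{ije}(f_1,\ldots,f_N),
\]
where $P_{ije}$ is a polynomial over $K$ of degree at most $1+Cp^e$ for a
constant $C \ge 0$. Put
\[
  \ell_v(t) = \max_{i,j}\ \max_{p^e \le t}\ p^{-e}\log^+|P_{ije}|_v,
\]
and suppose that $\sum_v\ell_v(t) \le (\kappa+o(1))\log t$ for some
$\kappa > 0$. Then for every $d \ge 1$, the points $a$ at which $f$ is regular
and $[K(f(a)):K] \le d$, if there are any, lie on a hypersurface of degree at
most $nd\kappa\sigma-n+1$.
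\end{corollary}
\begin{proof}
We claim that for $\mu \ne 0$, there are polynomials $Q_{i\mu}$ over $K$ with
\[
  \partial^{(\mu)}f_i = Q_{i\mu}(f), \qquad \deg Q_{i\mu} \le 1+C|\mu|,
  \qquad \log^+|Q_{i\mu}|_v \le |\mu|\,\ell_v(|\mu|) \quad\text{for all } v.
\]
This is the hypothesis if $\partial^{(\mu)}$ is one of the $\partial_j^{(p^e)}$.
Otherwise, Lucas's theorem shows that $\partial^{(\mu)}$ is an
$\FF_p^\times$-multiple of $\partial^{(\mu')}\partial^{(\mu'')}$ for some
non-zero $\mu',\mu''$ with sum $\mu$. Apply $\partial^{(\mu')}$ to
$Q_{i\mu''}(f)$ using the Leibniz rule, and substitute the polynomials already
constructed by induction on $|\mu|$. The degree grows by at most $C|\mu'|$.
Since $v$ is non-archimedean, $\log^+|\cdot|_v$ grows by at most
$|\mu'|\,\ell_v(|\mu|)$. This proves the claim.

Now let $a$ be one of the points in question, and let $E = K(f(a))$. By the
claim, the Taylor coefficients of $f$ at $a$ generate $E$. Using fact
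\ref{f:extension}, we get
\[
  \sum_w\lambda_w(t) \le d\sum_v\ell_v(t)+(C+1)\sum_i\hgt_E\bigl(f_i(a)\bigr).
\]
Thus $\gamma(a) \le d\kappa$, and Theorem B applies.
\end{proof}

For instance, let $K = \FF_q(\theta)$ with $|\theta| = q$. The Carlitz
exponential is $e_C(z) = \sum_i z^{q^i}/D_i$, where $D_0 = 1$ and
$D_i = (\theta^{q^i}-\theta)D_{i-1}^q$ has degree $iq^i$. The map
$f = (z,e_C(z))$ satisfies the hypotheses with $\kappa = \sigma = 1$. Applying
the corollary to the $\FF_q[\theta]$-multiples of a point recovers Wade's
theorem \cite{Wad41} that $e_C(a)$ is transcendental for algebraic $a \ne 0$.

The bound on $\sum_v\ell_v(t)$ cannot be omitted from the corollary.

\begin{example}\label{ex:growth}
Let $K = \FF_p(\theta)$ with $|\theta| = p$, and let $n = 1$. Let $e_i(z)$ be
the product of $z-b$ over all $b \in \FF_p[\theta]$ of degree less than $i$.
This is an additive polynomial of degree $p^i$. Consider
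\[
  g(z) = \sum_{i\ge1}\theta^{-M_i}e_i(z)^{p^{i^2}},
\]
where $M_i$ is so large that the $i$th term has norm at most $1$ at the radius
$\exp(p^{i^2+i})$. Then $g$ is entire, and $\log|g|_r \le (\log r)^2$ for
$r \ge 1$. The terms involve disjoint sets of monomials, so $g$ has coefficients
in $K$ and is not a polynomial. It is therefore transcendental over $k(z)$,
because an algebraic equation would bound $|g|_r$ by a power of $r$. Since $g$
is additive, its Hasse derivatives of positive order are constants in $K$. So
$K[z,g]$ is stable under all Hasse derivatives. Nevertheless, $g(b) \in K$ for
every $b \in \FF_p[\theta]$.
\end{example}

We next show that the constants in Theorems B and C cannot be improved.

\begin{example}\label{ex:sharp}
Let $(K,\varpi)$ be $(\FF_p(\theta),\theta^{-1})$ or $(\QQ,p)$, with
$|\varpi| = 1/p$. The entire function
\[
  \psi(u) = \sum_{i\ge0}\varpi^{ip^i}u^{p^i}
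\]
satisfies $\log|\psi|_r = \max_i p^i\log(r/p^i) \le r$. Let $d \ge n$, and let
$P$ be a product of $d$ affine linear forms over $K$ in general position. Let
$S$ be the set of the $\binom dn$ points at which $n$ of these forms vanish. Put
\[
  f = \bigl(z_1,\ldots,z_n,\psi(P(z))\bigr).
\]
Since $\psi$ has infinitely many zeros, $\psi(P)$ is not a polynomial, so the
components of $f$ are algebraically independent. Their orders are at most
$0,\ldots,0,d$, and we can take $\sigma = d$.

Let $a \in S$. As $\mult_aP = n$, only the terms with $np^i \le s$ contribute to
the Taylor coefficients of $\psi(P)$ of order $s$ at $a$. There is exactly one
place $w$ with $|\varpi|_w > 1$, and for these terms
$\log|\varpi^{ip^i}|_w = p^i\log p^i \le (s/n)\log s$. The coefficients of the
powers $P(a+z)^{p^i}$ contribute $O(1)$ to $\sum_w\lambda_w(t)$. Hence
$\gamma(a) \le 1/n$, and Theorem B places $S$ on a hypersurface of degree at
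most $d-n+1$.

No smaller degree is possible. For each $a \in S$, the product of the $d-n$
forms that do not vanish at $a$ vanishes on $S\smallsetminus\{a\}$. So
evaluation on $S$ is surjective on the $\binom dn$-dimensional space of
polynomials of degree at most $d-n$, and therefore injective.

Finally, $\alpha(S) = d-n+1$ and $\alpha(nS) \le d$. Letting $d \to \infty$ and
using Lemma \ref{lem:fixed}, we see that the denominator $n$ in the case $m = 1$
of Theorem C is optimal.
\end{example}

\subsection{Proof of Theorem B}
The main step bounds the Waldschmidt constant of a cycle in terms of the index.
We follow the classical Schneider--Lang method, as in \cite{Bom70} and
\cite{Wal79}, with Theorem A as the analytic estimate.

\begin{proposition}\label{prop:main}
Let $Z$ be a cycle supported on points of finite index, and let
$\Gamma = \max_{a \in \Supp Z}Z(a)\gamma(a)$. Then $\ha(Z) \le \Gamma\sigma$.
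\end{proposition}
\begin{proof}
Fix $\sigma' > \sigma$ and $\varepsilon > 0$, and let $r = r_0$ be given by
Theorem A. After slightly increasing the $\rho_i$, we can write $f_i = g_i/h_i$
with $g_i$ and $h_i$ entire, in such a way that
\[
  \log^+|g_i|_R+\log^+|h_i|_R = O(R^{\rho_i}) \quad\text{for } R \ge 1
\]
and $\eta \coloneqq N-n-\sum_i\rho_i/\sigma'$ is positive. Let $T$ be a large
integer. All implied constants below are independent of $T$.

\smallskip\noindent\textit{Step 1. The auxiliary function.}
Put $D_i = \lfloor T^{1-\rho_i/\sigma'}\rfloor$. Then $0 \le D_i \le T$ and
$\prod_i(D_i+1) \ge T^{n+\eta}$. So there are at least $2^{T^{n+1+\eta}}$
polynomials $P$ with coefficients in $\cB_T$ and degree at most $D_i$ in the
$i$th variable. To each of them, associate the list of Taylor coefficients of
$P(f)$ of order less than $TZ(a)$ at the points $a \in \Supp Z$. The list has
$O(T^n)$ entries. Each entry lies in a fixed finite extension of $K$, and has
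height $O(T\log T)$ by Lemma \ref{lem:height}. By fact \ref{f:northcott}, there
are at most $\exp(O(T^{n+1}\log T))$ possible lists.

For large $T$, two distinct polynomials therefore have the same list. Let $P$ be
their difference, and let $\Psi = P(f)$. Then $\Psi$ vanishes on $TZ$, and
$\Psi \ne 0$ by algebraic independence. Let $t \ge T$ be the largest integer
such that $\Psi$ vanishes on $tZ$. The function
\[
  F = \Psi\prod_i h_i^{D_i}
\]
is entire and non-zero, and it vanishes on $tZ$.

\smallskip\noindent\textit{Step 2. The upper bound.}
Let $R = t^{1/\sigma'}$, which exceeds $r$ for large $T$. We have
$D_iR^{\rho_i} \le t$ for all $i$. Indeed, $D_i \le t^{1-\rho_i/\sigma'}$ if
$\rho_i \le \sigma'$, and $D_i = 0$ otherwise. Now $F$ is a linear combination
of the products $\prod_i g_i^{l_i}h_i^{D_i-l_i}$ with $0 \le l_i \le D_i$, and
its coefficients have absolute value at most $e^{O(T)}$. Hence
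\begin{equation}\label{eq:upper}
  \log|F|_R \le O(t).
\end{equation}

\smallskip\noindent\textit{Step 3. The lower bound.}
By the choice of $t$, there is $a \in \Supp Z$ such that $s = \mult_a\Psi$
satisfies $tZ(a) \le s < (t+1)Z(a)$. Let $\xi$ be a non-zero Taylor coefficient
of $\Psi$ of order $s$ at $a$. By fact \ref{f:liouville} and Lemma
\ref{lem:height},
\[
  -\log|\xi| \le \bigl(\gamma(a)+o(1)\bigr)s\log s
  \le \bigl(\Gamma+o(1)\bigr)t\log t
\]
as $T \to \infty$. Since $\|a\| \le r$, the norm $|F|_r$ is at least the norm of
the homogeneous part of lowest degree of $F(a+z)$. That part is the product of
the corresponding parts of $\Psi$ and of the $h_i^{D_i}$. The norm is
multiplicative and $r \ge 1$, so
\begin{equation}\label{eq:lower}
  \log|F|_r \ge \log|\xi|-O(T) \ge -\bigl(\Gamma+o(1)\bigr)t\log t.
\end{equation}

\smallskip\noindent\textit{Step 4. Conclusion.}
Theorem A, together with \eqref{eq:upper} and \eqref{eq:lower}, gives
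\[
  t\bigl(\ha(Z)-\varepsilon\bigr)\Bigl(\frac{\log t}{\sigma'}-\log r\Bigr)
  \le \log\frac{|F|_R}{|F|_r} \le \bigl(\Gamma+o(1)\bigr)t\log t.
\]
Divide by $t\log t$ and let $T \to \infty$. Since $r$ does not depend on $t$, we
get $\ha(Z)-\varepsilon \le \Gamma\sigma'$. As $\varepsilon > 0$ and
$\sigma' > \sigma$ were arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
A single point has Waldschmidt constant $1$. Proposition \ref{prop:main}
therefore gives $\gamma(a)\sigma \ge 1$ at each point of finite index, and so
$\gamma(a) > 0$. At points of infinite index, the condition on $Q$ is empty.

Let $S$ be a non-empty finite set of points of finite index. For a large integer
$M$, define a cycle with support $S$ by $Z(a) = \lceil M/\gamma(a)\rceil$. By
Proposition \ref{prop:main}, we have $\ha(Z) \le M\sigma+O(1)$ as
$M \to \infty$. So there are $t \ge 1$ and a non-zero polynomial $P$ that
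vanishes on $tZ$ and has degree at most $t(M\sigma+O(1))$. Lemma \ref{lem:poly},
applied with $c/(tM)$ in place of $c$, gives a non-zero polynomial $Q$ with
\[
  \deg Q \le \max\{0,\ c\sigma-n+1+O(1/M)\}
  \qquad\text{and}\qquad
  \mult_aQ > \frac{c}{\gamma(a)}-n \quad\text{for } a \in S.
\]
Since $\deg Q$ is an integer, the term $O(1/M)$ can be dropped once $M$ is
large.

Let $V_S$ be the vector space of polynomials of degree at most
$\max\{0,c\sigma-n+1\}$ that satisfy the multiplicity conditions on $S$. We have
shown that $V_S \ne 0$ for every finite $S$. Choose $S$ with $\dim V_S$ minimal.
Then $V_{S\cup\{a\}} = V_S$ for every $a$, so any non-zero $Q \in V_S$ satisfies
the conditions at all points. The last assertion of the theorem is the case
$c = n\gamma$.
\end{proof}

\begin{remark}
When $n = 1$, dividing by $c$ and letting $c \to \infty$ in Theorem B gives
$\sum_{a \in k}1/\gamma(a) \le \sigma$. For inequalities of this form over
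$\CC$, compare Bertrand's refinement of the Schneider--Lang theorem
\cite{Ber75}.
\end{remark}

\end{document}
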